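# Logarithmically sparse LDPC codes achieve list-decoding capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosheiff, Resch, Ron-Zewi, Silas and Wootters proved that Gallager's LDPC codes inherit every $b$-local property of random linear codes, with rate loss $\varepsilon$, once the checks have weight $s=O(b+\log(1/\varepsilon))$. For list decoding at gap $\varepsilon$ to capacity this gives $s=O(1/\varepsilon)$. We improve both bounds. For list decoding, $s=O(\log(1/\varepsilon))$ suffices, independently of the list size and with no loss in it. This is optimal among all linear codes. For arbitrary $b$-local properties, $s=\varepsilon^{-O(1)}\log(2b)$ suffices, and $s=\Omega(\min\{b,1/\varepsilon\})$ is necessary.

## 1. Introduction

### The ensemble

Fix a prime power $q$, and let $s$ divide $n$. A *layer* is obtained by ordering $[n]$ uniformly at random and cutting it into $n/s$ blocks. A block $(v_1,\dots,v_s)$ imposes the check $\sum_i\alpha_ic_{v_i}=0$, with independent uniform coefficients $\alpha_i\in\mathbb F_q^*$.

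The code $\mathrm{LDPC}(n,s,R)\subseteq\mathbb F_q^n$ is defined by the first $m=\lceil(1-R)n\rceil$ checks in a sequence of independent layers. When $(1-R)s$ is an integer, this is exactly the ensemble of [1], due to Gallager [2] for $q=2$. Allowing a partial last layer makes every rate available.

As in [1], we take $s$ odd. "Whp" refers to $n\to\infty$ with the other parameters fixed, except that $R\in(0,1)$ may depend on $n$.

A code is *$(\rho,L)$-list-decodable* if every Hamming ball of radius $\rho n$ contains at most $L$ codewords. The capacity is $1-h_q(\rho)$, where $h_q$ is the $q$-ary entropy function. A property $\mathcal P$ is *$b$-local* if it is defined by forbidding a permutation-invariant family of sets of at most $b$ words. Its threshold $R^n_{\rm RLC}(\mathcal P)$ is the supremum of the rates at which a random linear code of length $n$ satisfies it with probability at least $1/2$.

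### Previous results

The main theorem of [1] concerns a $b$-local property $\mathcal P$ with threshold bounded away from $1$. It says that $\mathrm{LDPC}(n,s,R)$ satisfies $\mathcal P$ whp if $R\le R^n_{\rm RLC}(\mathcal P)-\varepsilon$ and
$$s\ge s_0=O(b+\log(1/\varepsilon)).\tag{1}$$
Random linear codes at gap $\varepsilon$ to capacity have list size $\Theta(1/\varepsilon)$ [3, 4]. So (1) reaches that gap with checks of weight $O(1/\varepsilon)$.

Silas [5] recently determined this list size up to two consecutive values. He showed that for $L\ge L_0(q,\rho)$ the threshold for $(\rho,L)$-list-decodability satisfies
$$1-\left(1+\tfrac1L\right)h_q(\rho)\le R_{\rm RLC}(\rho,L)\le 1-\left(1+\tfrac1L\right)h_q(\rho)+q^{-\Omega_{q,\rho}(L)}.\tag{2}$$
He also proved a converse to the theorem of [1] for convex properties. His upper bounds on the list size of LDPC codes go through (1). Goyal, Guruswami, Sun and Wootters [6] extended the transfer to row-span constrained coordinate-wise linear properties. I know of no earlier bound on the sparsity that is sublinear in the locality, even for binary list decoding.

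### New results

**Theorem 1 (list decoding with optimal sparsity).** Fix $q$ and a compact interval $\mathcal I\subset(0,1-1/q)$. There are constants $c,s_1,L_0,K,\varepsilon_0>0$ such that the following hold for every $\rho\in\mathcal I$ and odd $s$.

(a) If $s\ge s_1$, $L\ge L_0$ and
$$R\le1-\left(1+\tfrac1L\right)h_q(\rho)-e^{-cs},$$
then $\mathrm{LDPC}(n,s,R)$ is $(\rho,L)$-list-decodable whp.

(b) If $\varepsilon\le\varepsilon_0$ and $s\ge K\log(1/\varepsilon)$, then $\mathrm{LDPC}(n,s,1-h_q(\rho)-\varepsilon)$ is $(\rho,\lceil h_q(\rho)/\varepsilon\rceil+1)$-list-decodable whp.

(c) There is $K'=K'(q,\rho)$ with the following property. Let $L\ge1$ be arbitrary, $\varepsilon\le1/2$ and $s\ge K'\log(1/\varepsilon)$. If a random linear code of rate $R>\varepsilon$ is $(\rho,L)$-list-decodable whp, then so is $\mathrm{LDPC}(n,s,R-\varepsilon)$.

Part (c) is Theorem 1.2 of [1] with the dependence on $L$ removed.

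**Theorem 2 (all local properties).** For every $q$ and $\kappa>0$ there is $K$ such that the following holds. Let $\mathcal P$ be $b$-local, let $\varepsilon\le1/2$, and let $s$ be odd with
$$s\ge\varepsilon^{-K}\log(2b).$$
If $R\le\min\{1-\kappa,\ R^n_{\rm RLC}(\mathcal P)-\varepsilon\}$, then $\mathrm{LDPC}(n,s,R)$ satisfies $\mathcal P$ whp.

This improves the dependence on $b$ in (1) exponentially, and it beats (1) once $b$ exceeds a fixed power of $1/\varepsilon$. For example, some list-recovery problems need locality exponential in $1/\varepsilon$ [4]. For $b=e^{O(1/\varepsilon)}$, the sufficient check weight drops from exponential to polynomial in $1/\varepsilon$.

**Theorem 3 (lower bounds).**

(a) Suppose a sequence of linear codes of rate at least $1-h_q(\rho)-\varepsilon$ is defined by checks of weight at most $s$ and is $(\rho,e^{o(n)})$-list-decodable. Then, with $\beta=1-q\rho/(q-1)$,
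$$s\ge\frac{\log(1/\varepsilon)}{2\log(1/\beta)}-O_{q,\rho}(1).$$

(b) Let $3\le s\le\min\{b,1/\varepsilon\}/10$ be odd, and let $R=\frac12-\frac1{2s}$. There is a $b$-local property $\mathcal P$ such that, for large $n$, we have $R+\varepsilon\le R^n_{\rm RLC}(\mathcal P)\le\frac12$ and $\mathrm{LDPC}(n,s,R)$ never satisfies $\mathcal P$.

Part (a) is Gallager's classical entropy argument [2]. Together with Theorem 1, it answers the question in [1] of how large $s$ must be for list decoding: the answer is $\Theta(\log(1/\varepsilon))$. Part (b) shows that general properties behave differently. The bound (1) is tight for $\log(1/\varepsilon)\le b\le1/\varepsilon$, and Theorem 2 needs a power of $1/\varepsilon$.

I do not determine the best exponent $K$ in Theorem 2, nor whether its factor $\log(2b)$ is needed. As in [1], the results are combinatorial and give no decoding algorithm.

### Methods

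The first moment in [1] includes rare graphs in which many checks lie inside a small set of coordinates. For Theorem 1 we charge each check a penalty for its atypical coordinates, and bound the total penalty by expansion (Section 3).

For Theorem 2, the polynomial Freiman–Ruzsa theorem turns a low-entropy tuple of codewords into a subspace that varies from check to check. A decorrelation inequality in CAT(0) spaces (Section 4) replaces it by one fixed subspace. This contradicts the minimality of the tuple (Section 5).

## 2. Preliminaries

Logarithms and entropies are natural, except in $h_q$. We write $\mathrm{wt}$ for relative Hamming weight. Fix a nontrivial additive character $\chi$ of $\mathbb F_q$, and put
$$\mathrm{bias}(c)=1-\tfrac q{q-1}\mathrm{wt}(c)=\mathbb E_{v\in[n],\,\alpha\in\mathbb F_q^*}\,\chi(\alpha c_v).$$

The *type* $\tau_x$ of a labelling $x:[n]\to\mathcal A$ is its empirical distribution. A tuple of $d$ words is a labelling by $\mathbb F_q^d$. For fixed finite $\mathcal A$ there are $\mathrm{poly}(n)$ types, and at most $e^{nH(\tau)}$ labellings have type $\tau$.

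We use two results of [1].

**Threshold formula.** If $T_n$ is the set of types of the sets forbidden by $\mathcal P$, then
$$R^n_{\rm RLC}(\mathcal P)=\min_{\tau\in T_n}\max_{\tau'}\Big(1-\frac{H(\tau')}{\dim(\tau')\log q}\Big)\pm o(1).$$
Here $\tau'$ ranges over the nonzero linear images of $\tau$, and $\dim(\tau')$ is the dimension of the span of its support.

**Distance.** Let $0<\delta<1-1/q$ and $\varepsilon>0$. If $s\ge s_0(q,\delta,\varepsilon)$, $(1-R)s$ is an integer and $R\le1-h_q(\delta)-\varepsilon$, then $\mathrm{LDPC}(n,s,R)$ has relative distance at least $\delta$ whp.

The next three lemmas adapt arguments of [1].

**Lemma 4.** Fix a labelling $x$. Consider a nonnegative function of the $ms$ pairs $(x_{v_i},\alpha_i)$ appearing in the checks. Its expectation is at most $\mathrm{poly}(n)$ times its expectation when the pairs are independent with law $\tau_x\times\mathrm{Unif}(\mathbb F_q^*)$.

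*Proof.* The labels in a layer form an i.i.d. sample from $\tau_x$ conditioned to have type $\tau_x$. This event has probability at least $(n+1)^{-|\mathcal A|}$, and there are at most $s$ layers. ∎

**Lemma 5.** For $\kappa>0$ there is $\delta=\delta(q,\kappa)>0$ such that, for all odd $s\ge s_0(q,\kappa)$ and $R\le1-\kappa$, whp every nonzero codeword has $\mathrm{wt}(c)\ge\delta$ and $|\mathrm{bias}(c)|\le1-\delta$.

*Proof.* Choose $\delta\le1/4$ with $h_q(\delta)\le\kappa/4$. Apply the distance theorem to the first $\lfloor\kappa s\rfloor$ layers. This suffices for $q>2$, since then $\mathrm{bias}(c)\ge-1/2$.

For $q=2$ we must also exclude weights above $1-\delta$. As $s$ is odd, the complement of such a codeword has weight $w<\delta$ and violates every check. In the independent model, a check is violated with probability $(1-(1-2w)^s)/2\le1/2$. So the expected number of such words is at most $\mathrm{poly}(n)2^{(h_2(\delta)-\kappa)n}=o(1)$. ∎

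Call $\mathrm{LDPC}(n,s,R)$ *$(b,\varepsilon)$-spread* if every $d\le b$ linearly independent codewords have a type $\tau$ with
$$H(\tau)\ge(1-R-\varepsilon)\,d\log q.$$

**Lemma 6.** (i) If $\mathcal P$ is $b$-local, $R\le R^n_{\rm RLC}(\mathcal P)-\varepsilon$ and $n$ is large, then a $(b,\varepsilon/2)$-spread code satisfies $\mathcal P$.

(ii) In the setting of Lemma 5, the code is $(b,\varepsilon)$-spread whp if $q^b(1-\delta)^s\le\varepsilon/2$.

*Proof.* A linear code containing a type contains its linear images, so (i) follows from the threshold formula.

For (ii), it suffices to consider tuples whose nontrivial linear combinations all have absolute bias at most $1-\delta$. By Fourier inversion, an independent check annihilates such a tuple with probability at most $q^{-d}(1+q^b(1-\delta)^s)$. Apply Lemma 4 and a union bound over the tuples of too small entropy. ∎

## 3. List decoding

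Constants in this section depend only on $q$ and $\mathcal I$. Put
$$h=h_q(\rho)\log q,\qquad \beta=1-\tfrac{q\rho}{q-1},\qquad\theta=\tfrac1{4q},\qquad D_0=3\log q.$$
Take $\delta$ from Lemma 5 with $\kappa=\min_{\mathcal I}h_q$. Let $\nu$ be the law on $\mathbb F_q$ that is $0$ with probability $1-\rho$ and otherwise uniform on $\mathbb F_q^*$. Its nontrivial Fourier coefficients equal $\beta$.

For words $E_0,\dots,E_d$ of weight at most $\rho$ and joint type $\tau$, define the *deficit*
$$\Delta=(d+1)h-H(\tau).$$
Since $0$ is the most likely value of $\nu$, the weight bounds give
$$D(\tau\,\|\,\nu^{d+1})\le\Delta.\tag{3}$$

### 3.1 Affinely independent lists

**Lemma 7.** Let $s\ge8$. Whp, for every $S\subseteq[n]$ with $|S|\le8^{-8}n$, at most $8|S|/s$ checks have more than half of their coordinates in $S$.

*Proof.* Fix $|S|=xn>0$ and let $j=\lfloor8xn/s\rfloor+1$. A union bound over $S$ and $j$ checks gives failure probability at most
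$$\binom n{xn}\binom nj(2^sx^{s/2})^j\le\Big[(e/x)^{s/8}\,\frac sx\,2^sx^{s/2}\Big]^j\le(8x^{1/4})^{sj}\le(8^8x^2)^{xn}\le x^{xn}.$$
Finally, $\sum_{1\le i\le8^{-8}n}(i/n)^i=o(1)$. ∎

**Proposition 8.** There is a constant $K_1$ such that the following holds. Let $L\ge2$, let $s\ge K_1\log L$ be odd, and let
$$R\le1-(1+1/L)h_q(\rho)-2e^{-\delta s/8}.$$
Then whp, for every $1\le d\le L$, all affinely independent words $E_0,\dots,E_d$ of weight at most $\rho$ in a common coset of the code satisfy
$$(1-\theta)\Delta<h\,(1-d/L).\tag{4}$$

*Proof.* It suffices to treat tuples with $\Delta\le D_0$. Indeed, $\Delta\le2h$ when $d=1$, inequality (4) implies $\Delta<2h$, and appending a word increases $\Delta$ by at most $h$. The general case then follows by induction on $d$.

Fix a tuple $E$ of type $\tau$ with $\Delta\le D_0$. By Lemma 5, we may assume that every nontrivial combination of the words $E_i-E_0$ has absolute bias at most $1-\delta$. Define $\pi:\mathbb F_q^{d+1}\to\mathbb F_q^d$ by subtracting coordinate $0$ from the others. The tuple lies in one coset exactly when $\sum_i\alpha_i\pi(x_i)=0$ for every check, where $x_1,\dots,x_s\in\mathbb F_q^{d+1}$ are the labels that the check reads.

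Let $k=O(\log L)$ be the least integer with $(L+1)q\beta^k\le\log2$. By choosing $K_1$, we can make $s/k$ exceed any given constant. The largest atom of the convolution $\nu^{*k}$ is $(1+(q-1)\beta^k)/q$. Hence the image $\nu'$ of $\nu^{d+1}$ under $\pi$ satisfies
$$\max_y\,\nu'^{\,*k}(y)\le2q^{-d}.\tag{5}$$

**The penalty.** Put $p_0=\min\{8^{-8},\delta/4\}$ and $A=2D_0/p_0$. For $x\in\operatorname{supp}\tau$, define its level
$$\mathrm{lev}(x)=\log\frac{\tau(x)}{\nu^{d+1}(x)}.$$
Call $x$ *heavy* if $\mathrm{lev}(x)>A$, and *light* otherwise. The function $z\log z-z+1$ is nonnegative, and it is at least $\frac12z\log z$ for $z\ge e^2$. So (3) gives
$$\sum_{x\text{ heavy}}\tau(x)\,\mathrm{lev}(x)\le2\Delta,\qquad \tau(\text{heavy})\le p_0.\tag{6}$$

Let $M$ be the median of the $s$ levels in a check. Its *penalty* is $\phi=kM$ if $M>A$, and $\phi=0$ otherwise. Apply Lemma 7 to the sets $S_z$ of coordinates of level greater than $z$, for $z\ge A$. On the event of that lemma,
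$$\sum_{\text{checks}}\phi\le\frac{8k}s\Big(A|S_A|+\int_A^\infty|S_z|\,dz\Big)\le\frac{16k}s\Delta n\le\theta\Delta n.\tag{7}$$

**One check.** We claim that in the independent model
$$\mathbb E\Big[e^{-\phi}\,\mathbf 1\Big\{\sum_i\alpha_i\pi(x_i)=0\Big\}\Big]\le q^{-d}(1+e^{-\delta s/8}).\tag{8}$$

First consider outcomes with a light majority. Condition on the heavy positions and their pairs $(x_i,\alpha_i)$. The remaining summands are independent with law $\sigma$, the law of $\alpha\pi(x)$ given that $x$ is light. Pointwise $\sigma\le2e^A\nu'$, so Parseval and (5) give
$$\sum_u|\hat\sigma(u)|^{2k}=q^d\sum_y\sigma^{*k}(y)^2\le2(2e^A)^k,$$
where $\hat\sigma(u)=\mathbb E_{y\sim\sigma}\chi(u\cdot y)$.

Without the conditioning on lightness, the Fourier coefficient at $u$ is the bias of $\sum_iu_i(E_i-E_0)$. The conditioning changes it by at most $2p_0$. Thus $|\hat\sigma(u)|\le1-\delta/2$ for $u\ne0$. For large $s/k$, the conditional probability that the check is satisfied is therefore at most
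$$q^{-d}\Big(1+2(2e^A)^k(1-\delta/2)^{s/2-2k}\Big)\le q^{-d}\big(1+\tfrac12e^{-\delta s/8}\big).$$

Now consider outcomes with a heavy majority. Let $J$ consist of $k\le s/4$ positions of lowest level. Their levels are at most $M$, so
$$e^{-\phi}\prod_{i\in J}\tau(x_i)\le\prod_{i\in J}\nu^{d+1}(x_i).$$
There are at most $2^s$ choices of $J$. At least $s/4$ positions outside $J$ are heavy, which for fixed $J$ has probability at most $2^sp_0^{s/4}$. Given the pairs outside $J$, the sum over the pairs in $J$ that satisfy the check is at most $2q^{-d}$, by (5). These outcomes contribute at most
$$2\cdot4^sp_0^{s/4}q^{-d}\le2\cdot16^{-s}q^{-d}.$$
This proves (8).

**The union bound.** By Lemma 4, (8) and Markov's inequality, the expected number of tuples of type $\tau$ that lie in a coset and satisfy (7) is at most
$$\mathrm{poly}(n)\exp\big(nH(\tau)+\theta\Delta n-md\log q+me^{-\delta s/8}\big).$$
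The exponent divided by $n$ is at most
$$h(1-d/L)-(1-\theta)\Delta-(2\log q-1)e^{-\delta s/8}.$$
If (4) fails, this is at most a negative constant. There are only polynomially many types, which completes the proof. ∎

### 3.2 Dependent lists

The next lemma is a variant of Silas's theorem on entropy under sparse linear constraints [5], which also rests on a dichotomy between nearly independent forms and sunflowers. We give a short proof of the form we need. Here $|u|$ is the number of nonzero entries of $u$, and $e_i$ is a unit vector.

**Lemma 9.** For $\eta>0$ there is $N_0=N_0(q,\mathcal I,\eta)$ with the following property. Let $x\sim\tau$ on $\mathbb F_q^{d+1}$, where $D(\tau\|\nu^{d+1})\le D_0$. Then all but at most $N_0$ of the vectors $u$ with $\Pr[u\cdot x\ne0]\le\rho$ can be written as
$$u=w+\lambda e_i,\qquad\lambda\ne0,\qquad\Pr[w\cdot x\ne0]\le\eta.$$

*Proof.* Multiply $x$ by a uniform nonzero scalar. This preserves the probabilities in the statement and does not increase the divergence. Now $\hat\tau(u)=1-\frac q{q-1}\Pr[u\cdot x\ne0]$.

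For every event $B$, data processing gives $\tau(B)\log(1/\nu^{d+1}(B))\le D_0+\log2$. Suppose $|\Phi|\le2$ and $\mathbb E_{\nu^{d+1}}|\Phi|^2\le t<1$. Taking $B=\{|\Phi|>t^{1/4}\}$ gives
$$\mathbb E_\tau|\Phi|\le\omega(t):=t^{1/4}+\frac{4(D_0+\log2)}{\log(1/t)}.\tag{9}$$
Choose integers $M>2$ and $r$ such that $\omega(2/M)<\beta\min\{\eta,1-\beta\}$ and $\beta^r\le1/M$ for all $\rho\in\mathcal I$.

Let $\mathcal U$ be any set of more than $N_0$ vectors with $\hat\tau(u)\ge\beta$. It suffices to find one member of the stated form.

Suppose $u_1,\dots,u_M\in\mathcal U$ have pairwise Hamming distances greater than $r$. Then $\Phi=\frac1M\sum_l\chi(u_l\cdot x)$ has second moment at most $1/M+\beta^r\le2/M$ under $\nu^{d+1}$. But $\mathbb E_\tau\Phi\ge\beta$, contradicting (9). So fewer than $M$ balls of radius $r$ cover $\mathcal U$.

Take the ball containing the most members of $\mathcal U$. Apply the Erdős–Rado sunflower lemma to the supports of their differences from its centre, and then pigeonhole the values on the core. If $N_0$ is large in terms of $q,M,r$, we obtain $u_l=w+w_l\in\mathcal U$ for $1\le l\le M$, where the $w_l$ have disjoint nonempty supports.

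Under $\nu^{d+1}$, the variables $\chi(w_l\cdot x)-\beta^{|w_l|}$ are independent, with mean zero and variance at most $1$. Applying (9) to their average gives
$$\beta\le\frac1M\sum_l\hat\tau(u_l)\le\hat\tau(w)\cdot\frac1M\sum_l\beta^{|w_l|}+\omega(2/M).$$
It follows that $\hat\tau(w)\ge1-\eta$. Also some $|w_l|=1$, since otherwise $\beta\le\beta^2+\omega(2/M)$. This $u_l$ has the stated form. ∎

### 3.3 Proof of Theorem 1

**Part (a).** First assume the hypotheses of Proposition 8, with $L\ge L_0$. Work on its event and that of Lemma 5. Fix $0<\eta<\min\{\delta/2,\min\mathcal I\}$ with $h_q(\eta)\le\theta\min_{\mathcal I}h_q$.

If list decoding fails, some coset contains a set $\mathcal L$ of $L+1$ words of weight at most $\rho$. The coset contains at most one word $E_*$ of weight at most $\eta$. If $E_*$ exists, we may assume that it belongs to $\mathcal L$. Choose a maximal affinely independent subset $E_0,\dots,E_d$ of $\mathcal L$, with $E_0=E_*$ in that case. Each member of $\mathcal L$ is $u\cdot E=\sum_iu_iE_i$ for a unique $u$ with $\sum_iu_i=1$.

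By (4), $d<L$. So some member has $|u|\ge2$. The event $u\cdot x\ne0$ has probability at most $\rho$ under $\tau$, and at least $\rho(1+\beta)$ under $\nu^{d+1}$. Pinsker's inequality and (3) give
$$\Delta\ge2\rho^2\beta^2.\tag{10}$$

By Lemma 9, all but $N_0$ members of $\mathcal L$ equal $w\cdot E+\lambda E_i$ with $\mathrm{wt}(w\cdot E)\le\eta$. The entries of $w$ sum to $1-\lambda$.

- If $\lambda=1$, then $w\cdot E$ is a codeword of weight less than $\delta$. It is zero, and the member is $E_i$.
- If $\lambda\ne1$, then $(w\cdot E)/(1-\lambda)$ lies in the coset. So it is $E_*$, and the member is $(1-\lambda)E_0+\lambda E_i$.

If $E_*$ does not exist, then $L\le d+N_0$. Now (4) gives $(1-\theta)\Delta<hN_0/L$, which contradicts (10) for large $L_0$.

If $E_*$ exists, then $L\le(q-1)d+N_0$, so $d/L\ge1/(2q)=2\theta$ for large $L_0$. Subadditivity of entropy gives $\Delta\ge h-h_q(\eta)\log q\ge(1-\theta)h$. Now (4) gives $(1-\theta)^2<1-2\theta$, which is false.

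This proves (a) when $s\ge K_1\log L$. For larger $L$, use the result for $L'=\lfloor e^{s/K_1}\rfloor\le L$. For small $c$ and $s\ge s_1$, we have $L'\ge L_0$ and $1/L'+2e^{-\delta s/8}\le e^{-cs}$, so (a) follows.

**Part (b).** For $L=\lceil h_q(\rho)/\varepsilon\rceil+1$ we have $h_q(\rho)/L\le\varepsilon-\varepsilon^2/2$. Apply (a) with $e^{-cs}\le\varepsilon^2/2$.

**Part (c).** Let $K_2=K_2(q,\rho)$ be large. If $L\ge K_2\log(1/\varepsilon)$, then (2) gives $R\le1-(1+1/L)h_q(\rho)+\varepsilon/2$, and (a) applies. Otherwise, apply Lemma 6 with $b=L+1=O(\log(1/\varepsilon))$, noting that $R\le1-h_q(\rho)$. ∎

## 4. A decorrelation inequality

All random variables in Sections 4 and 5 take finitely many values.

### 4.1 Admissible tuples

The *total correlation* of $X=(X_1,\dots,X_s)$ is
$$\mathrm{TC}(X)=\sum_iH(X_i)-H(X).$$
If $X$ is exchangeable, the terms $I(X_i;X_1,\dots,X_{i-1})$ are nondecreasing in $i$ and sum to $\mathrm{TC}(X)$. Hence, for $k<s$,
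$$I(X_s;X_1,\dots,X_k)\le\frac{\mathrm{TC}(X)}{s-k},\qquad\mathrm{TC}(X_1,\dots,X_k)\le\frac ks\mathrm{TC}(X).\tag{11}$$

Let $\Gamma\ge1$. Call an exchangeable tuple $X$ *$\Gamma$-admissible* if
$$\mathrm{TC}(U_1,\dots,U_s)\le\Gamma\,I(U_1;X_1)$$
whenever the $U_i$ are obtained by passing the $X_i$ independently through the same channel. Subtuples of $X$ are then $\Gamma$-admissible. So is every such output tuple $U$, by data processing.

Section 5 shows that the symbols in a random check are admissible in the limit. This is a first-moment entropy inequality of the kind studied by Backhausz and Szegedy [7].

### 4.2 Hadamard spaces

A *Hadamard space* is a complete CAT(0) space. The *barycentre* $\mathrm{bar}(y)$ of a random point $y$ is the unique minimizer of $z\mapsto\mathbb E\,\mathrm{dist}(y,z)^2$. We write $\mathrm{bar}[y_1,\dots,y_k]$ for the barycentre of the uniform measure on a list. We use three standard facts [8].

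- **Variance inequality.** If $o=\mathrm{bar}(y)$, then $\mathbb E\,\mathrm{dist}(y,z)^2\ge\mathbb E\,\mathrm{dist}(y,o)^2+\mathrm{dist}(o,z)^2$ for every $z$.
- **Contraction.** For any coupling, $\mathrm{dist}(\mathrm{bar}(y),\mathrm{bar}(y'))\le\mathbb E\,\mathrm{dist}(y,y')$.
- **Jensen's inequality.** For continuous convex $F$, $F(\mathrm{bar}(y))\le\mathbb EF(y)$.

By a *cone* we mean a Euclidean cone that is a Hadamard space. Write $|y|$ for the distance to the apex, and put
$$\langle y,z\rangle=\tfrac12\big(|y|^2+|z|^2-\mathrm{dist}(y,z)^2\big).$$
This pairing is positively homogeneous in each variable, is at most $|y||z|$ in absolute value, and is $|y|$-Lipschitz in $z$. If $o=\mathrm{bar}(y)$, then
$$\mathbb E\langle y,o\rangle=|o|^2,\qquad\mathbb E\langle y,z\rangle\le\langle o,z\rangle\quad\text{for every point }z.\tag{12}$$
The equality follows by minimizing along the ray through $o$. The inequality is then a restatement of the variance inequality.

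Call $y$ *centred* if its barycentre is the apex. The completed tangent cone at a point $o$ of a Hadamard space is a cone. The logarithm map $\mathrm{Log}_o$ into it is $1$-Lipschitz, and $|\mathrm{Log}_o\,y|=\mathrm{dist}(o,y)$. If $o=\mathrm{bar}(y)$, then $\mathrm{Log}_o\,y$ is centred, by the first variation formula. See [9, Chapter II.3].

For cone-valued variables of nonzero norm, put
$$\|y\|=(\mathbb E|y|^2)^{1/2},\qquad M(y)=\frac{\max|y|}{\|y\|},\qquad\mathrm{corr}(y,z)=\frac{\mathbb E\langle y,z\rangle}{\|y\|\,\|z\|}.$$

**Lemma 10.** Let $0<r\le1$ and $k\ge10/r^2$. Let $y_0,\dots,y_k$ be exchangeable centred variables in a cone. Suppose some jointly distributed $g$ has $\mathrm{corr}(y_i,g)\ge r$ for all $i$. Put $z=\mathrm{bar}[y_1,\dots,y_k]$. Then:

(i) $M(y_0)^4\,I(y_0;z)\ge r^4/8$.

(ii) There are maps $\varphi,\psi$ into another cone such that $\varphi(z)$ is centred and
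$$\mathrm{corr}(\varphi(z),\psi(y_0))\ge r-\frac5{rk},\qquad M(\varphi(z))\le\frac4{r^2}M(y_0).$$

*Proof.* Normalize $\|y_0\|=1$. Let $B=\mathrm{bar}[y_0,\dots,y_k]$ and $a=\|B\|$. Apply (12) to the uniform measure on the list and take expectations. This gives $\mathbb E\langle B,g\rangle\ge r\|g\|$ and, by exchangeability, $\mathbb E\langle y_0,B\rangle=a^2$. So $r\le a\le1$.

By contraction,
$$\mathrm{dist}(z,B)\le\frac1{k(k+1)}\sum_{i\ge1}\mathrm{dist}(y_0,y_i),$$
and the right side has $L^2$ norm at most $2/k$. Therefore
$$\mathbb E\langle y_0,z\rangle\ge a^2-\frac2k\ge\frac45r^2,\qquad\|z\|\le a+\frac2k,\qquad\mathrm{corr}(y_0,z)\ge r-\frac4{rk}.\tag{13}$$

Under the product of the laws of $y_0$ and $z$, the mean of $\langle y_0,z\rangle$ is at most $0$, because $y_0$ is centred. Also $|\langle y_0,z\rangle|\le M(y_0)^2$. Pinsker's inequality gives $r^2/2\le M(y_0)^2\sqrt{2I(y_0;z)}$, which is (i).

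For (ii), let $o=\mathrm{bar}(z)$, and set $\varphi=\mathrm{Log}_o$ and $\psi(y)=T^{-1}\mathrm{Log}_o(Ty)$ for large $T$. Then $\varphi(z)$ is centred, and
$$\|\varphi(z)\|\le\|z\|,\qquad\max|\varphi(z)|\le2M(y_0),\qquad\|\psi(y_0)\|\le1+|o|/T.$$
Since $\mathrm{Log}_o$ is $1$-Lipschitz,
$$\begin{aligned}2T\langle\psi(y_0),\varphi(z)\rangle&\ge\mathrm{dist}(o,Ty_0)^2+\mathrm{dist}(o,z)^2-\mathrm{dist}(Ty_0,z)^2\\&=2\big(|o|^2-\langle o,z\rangle\big)+2T\big(\langle y_0,z\rangle-\langle y_0,o\rangle\big).\end{aligned}$$
Take expectations and use (12). We get $\mathbb E\langle\psi(y_0),\varphi(z)\rangle\ge\mathbb E\langle y_0,z\rangle$. For large $T$, (13) now gives the claimed correlation and $\|\varphi(z)\|\ge r^2/2$. ∎

**Proposition 11.** Let $X=(X_1,\dots,X_s)$ be $\Gamma$-admissible. Let $f$ be a cone-valued map with $f(X_1)$ centred. Suppose a jointly distributed $g$ has $\mathrm{corr}(f(X_i),g)\ge r>0$ for all $i$. Put $Q=M(f(X_1))^4\,\mathrm{TC}(X)$. Then
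$$s=O\big(\Gamma r^{-19}\log(2+Q)\big),$$
with an absolute implied constant.

*Proof.* Let $N$ be the least positive integer with $2^{-N}Q<r^4/128$. Put $\ell=\lceil80N/r^2\rceil$ and $k=\lfloor s/3\rfloor$. It suffices to derive a contradiction from $s\ge2^{34}\Gamma\ell r^{-16}$. Under this assumption $k\ge\ell$.

We describe a step that replaces $(X,f,g)$ by a new triple. It needs only that $\mathrm{corr}(f(X_i),g)$ is large for all $i>k$, and there are at least $k+1$ such indices. All correlations below will stay at least $r/2$.

*Averaging.* Apply Lemma 10 to $k+1$ of the variables $f(X_i)$ with $i>k$. By exchangeability, its conclusion applies to
$$Z=\varphi\big(\mathrm{bar}[f(X_1),\dots,f(X_k)]\big)$$
and $\psi(f(X_i))$, for every $i>k$. The variable $Z$ is centred, and the correlation has dropped by at most $10/(r\ell)$. By (11), $I(Z;X_s)\le2\,\mathrm{TC}(X)/s$.

*Resampling.* Consider the channel that, on input $x$, outputs $\ell$ independent samples from the law of $Z$ given $X_s=x$. Pass each $X_i$ through it, obtaining $X_i'=(Z_i^1,\dots,Z_i^\ell)$. Then $X'$ is $\Gamma$-admissible, and
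$$\mathrm{TC}(X')\le\Gamma I(X_s';X_s)\le\Gamma\ell\,I(Z;X_s)\le\frac{2\Gamma\ell}s\mathrm{TC}(X).$$

For $i>k$, the variables $Z,Z_i^1,\dots,Z_i^\ell$ are conditionally i.i.d. given $X_i$. So they are exchangeable, centred, and equally correlated with $\psi(f(X_i))$. Their joint law does not depend on $i$. A second application of Lemma 10 gives maps $\varphi',\psi'$, and we set
$$f'(X_i')=\varphi'\big(\mathrm{bar}[Z_i^1,\dots,Z_i^\ell]\big),\qquad g'=\psi'(Z).$$
The variable $f'(X_i')$ is centred. For $i>k$, its correlation with $g'$ has dropped by at most a further $10/(r\ell)$.

*Iteration.* One step multiplies $M$ by at most $(16/r^2)^2$. It therefore multiplies $Q$ by at most
$$(16/r^2)^8\cdot2\Gamma\ell/s\le1/2.$$
Over $N$ steps the correlation drops by at most $20N/(r\ell)\le r/4$, so it does stay above $r/2$. After $N$ steps, $Q<r^4/128$. This contradicts Lemma 10(i), applied with $r/2$, since the mutual information there is at most the total correlation. ∎

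**Corollary 12.** There is an absolute constant $K_0$ with the following property. Let $X$ be a $\Gamma$-admissible $s$-tuple. Let $W$ take values in a Hadamard space of diameter at most $1$, with the law of $(W,X_i)$ independent of $i$. Let $0<r<1$ and $\ell\ge10/r^2$. Given $X_1$, draw $W^1,\dots,W^\ell$ independently from the conditional law of $W$. If
$$s\ge K_0\Gamma r^{-20}\log(2+\mathrm{TC}(X)),$$
then
$$\mathbb E\,\mathrm{dist}\big(\mathrm{bar}[W^1,\dots,W^\ell],\ \mathrm{bar}(W)\big)\le2r.$$

*Proof.* Put $W^0=W$, $o=\mathrm{bar}(W)$ and $F=\mathrm{bar}[W^0,\dots,W^\ell]$. Let $y_l=\mathrm{Log}_oW^l$ and $g=\mathrm{Log}_oF$. Omitting $W^0$ moves $F$ by at most $1/\ell\le r$. So it suffices to show $\|g\|\le r$.

The variance inequality and the Lipschitz property of $\mathrm{Log}_o$ give
$$\operatorname{avg}_l|y_l|^2\ge\operatorname{avg}_l\mathrm{dist}(y_l,g)^2+|g|^2.$$
By symmetry, $\mathbb E\langle y_l,g\rangle\ge\|g\|^2$ for each $l$.

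Suppose $\|g\|>r$. Then $r<\|y_l\|\le1$, so $\mathrm{corr}(y_l,g)\ge r$ and $M(y_l)\le1/r$. Lemma 10 gives a centred function $f$ of $(W^1,\dots,W^\ell)$ with $M\le4/r^3$ and with correlation at least $r/2$ with $\psi(y_0)$.

Draw such a sample $X_i'$ from each $X_i$ independently. Then $X'$ is $\Gamma$-admissible and $\mathrm{TC}(X')\le\mathrm{TC}(X)$. Every $f(X_i')$ has correlation at least $r/2$ with $\psi(y_0)$. For large $K_0$, this contradicts Proposition 11. ∎

A similar logarithm of the entropy appears in the metric Poincaré inequalities for random graphs of Altschuler, Dodos, Tikhomirov and Tyros [10].

## 5. All local properties

### 5.1 Tools

Let $G=\mathbb F_p^N$ with $p$ prime, and let $\Lambda=\log|G|$. The entropic Ruzsa distance is
$$\mathrm d[A;B]=H(A'-B')-\tfrac12H(A)-\tfrac12H(B),$$
where $A',B'$ are independent copies. Let $U_W$ be uniform on a subspace $W$. We have $\mathrm d[A;U_W]=H(A\bmod W)+\frac12\log|W|-\frac12H(A)$. Since $H(A)\le H(A\bmod W)+\log|W|$, it follows that
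$$H(A\bmod W)\le2\,\mathrm d[A;U_W],\qquad\log|W|\le H(A)+2\,\mathrm d[A;U_W].\tag{14}$$

**Polynomial Freiman–Ruzsa theorem** [12, Theorem 1.3]. There is $K_p\ge1$, depending only on $p$, such that for all $G$-valued $A,B$ some subspace $W$ has $\mathrm d[A;U_W]\le K_p\,\mathrm d[A;B]$.

**Entropic Balog–Szemerédi–Gowers lemma** [11, Lemma A.2]. For jointly distributed $A,B$ and $Z=A+B$,
$$\mathbb E_{z\sim Z}\,\mathrm d[(A|Z=z);(B|Z=z)]\le3I(A;B)+2H(Z)-H(A)-H(B).$$

**The orthoscheme complex** ([13]; see [14, Section 2.2]). The formal convex combinations of chains of subspaces of $G$ form a Hadamard space $\mathcal K$. Any two points lie in an isometrically embedded cube $[0,1]^N$, whose vertices are the coordinate subspaces of some basis. A function on subspaces extends linearly along chains to $\mathcal K$. On each cube this is the usual Lovász extension, and it is convex on $\mathcal K$ if the function is submodular.

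We divide the metric by $\sqrt N$, so that $\mathcal K$ has diameter $1$. Suppose a function changes by at most $\log p$ when one dimension is added to a subspace. Then its extension is $\Lambda$-Lipschitz, by Cauchy–Schwarz in each cube.

### 5.2 The entropy cost of a check

**Proposition 13.** For every prime $p$, $a\in(0,1]$ and $\Gamma\ge1$ there is $K$ such that the following holds. Let $X$ be a $\Gamma$-admissible $s$-tuple in $G=\mathbb F_p^N$ with $X_1+\dots+X_s=0$. Suppose that
$$H(X_1\bmod W)\ge a\log|G/W|\quad\text{for every subspace }W.\tag{15}$$
If $\varepsilon\le1/2$ and $s\ge\varepsilon^{-K}\log(2N)$, then $\mathrm{TC}(X)\ge(1-\varepsilon)\Lambda$.

*Proof.* Suppose $\mathrm{TC}(X)<(1-\varepsilon)\Lambda$. Put
$$\gamma=\frac a{80K_p},\qquad r=\frac{a\varepsilon}{16},\qquad\ell=\lceil10/r^2\rceil.$$
Let $j_0$ be the least integer exceeding both $K_0\Gamma r^{-20}\log(2+\Lambda)$ and $8(\ell+1)/(a\varepsilon)$.

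**Step 1: a scale with little growth.** Let $S_j=X_1+\dots+X_j$ and $\Delta_j=\Lambda-H(S_j)$. For $j<s$, the sum $S_j$ is determined by the first $j$ variables and also by the remaining ones. So $H(S_j)\le\mathrm{TC}(X)$, and $\varepsilon\Lambda<\Delta_j\le\Lambda$.

Consider $j=2^ij_0$ for $0\le i\le\gamma^{-1}\log(1/\varepsilon)$. For large $K$, all these values satisfy $2j/s\le\gamma\varepsilon$. One of them satisfies
$$\Delta_{2j}\ge(1-\gamma)\Delta_j,$$
since otherwise the last $\Delta_{2j}$ would be below $\varepsilon\Lambda$. Fix this $j$.

**Step 2: a random subspace.** Let $A=S_j$, $B=S_{2j}-S_j$ and $Z=S_{2j}$. By (11), $I(A;B)\le(2j/s)\Lambda\le\gamma\Delta_j$. The Balog–Szemerédi–Gowers bound is therefore at most $5\gamma\Delta_j$.

For each $z$, apply the Freiman–Ruzsa theorem to the conditional laws of $A$ and $B$, obtaining a subspace $W_z$. Put $W=W_Z$. By (14),
$$H(A\bmod W\mid Z)\le a\Delta_j/8,\qquad\mathbb E\log|G/W|\ge\Delta_j/2.\tag{16}$$

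The variables $X_1,\dots,X_{2j}$ are exchangeable given $Z$. So the terms $I(X_i;Z,X_1,\dots,X_{i-1})$, for $i\le2j$, are nondecreasing. Their sum is $\mathrm{TC}(X_1,\dots,X_{2j})+H(Z)\le2\Lambda$. Hence
$$I(X_1;Z,X_2,\dots,X_j)\le2\Lambda/j.\tag{17}$$
Given $Z,X_2,\dots,X_j$, the variable $A\bmod W$ is a translate of $X_1\bmod W$. So (16) and (17) give
$$H(X_1\bmod W\mid Z)\le a\Delta_j/8+2\Lambda/j.\tag{18}$$

**Step 3: removing the randomness.** Given $X_1$, draw $\mathbf Z=(Z^1,\dots,Z^\ell)$ independently from the conditional law of $Z$. Put $W^l=W_{Z^l}$. By (17), $I(X_1;\mathbf Z)\le2\ell\Lambda/j$.

For each value $\mathbf z$, define a function on subspaces by
$$\Psi_{\mathbf z}(V)=H(X_1\bmod V\mid\mathbf Z=\mathbf z)-a\log|G/V|.$$
The first term is submodular and the second is modular. Adding one dimension to $V$ changes $\Psi_{\mathbf z}$ by at most $\log p$. So its extension to $\mathcal K$ is convex and $\Lambda$-Lipschitz.

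For each fixed $V$, (15) gives $\mathbb E\Psi_{\mathbf Z}(V)\ge-I(X_1;\mathbf Z)$. The point $o=\mathrm{bar}(W)\in\mathcal K$ is a fixed convex combination of subspaces. Therefore
$$\mathbb E\Psi_{\mathbf Z}(o)\ge-2\ell\Lambda/j.\tag{19}$$

On the other hand, conditioning reduces entropy, so (16) and (18) give, for each $l$,
$$\mathbb E\Psi_{\mathbf Z}(W^l)\le-\tfrac38a\Delta_j+2\Lambda/j\le-\tfrac38a\varepsilon\Lambda+2\Lambda/j.$$
By Jensen's inequality, the same bound holds at $\mathrm{bar}[W^1,\dots,W^\ell]$. Corollary 12 applies to $(X_1,\dots,X_{2j})$ and $W$. It shows that this point has expected distance at most $2r$ from $o$. Hence
$$\mathbb E\Psi_{\mathbf Z}(o)\le-\tfrac14a\varepsilon\Lambda+2\Lambda/j.$$
Together with (19), this gives $j\le8(\ell+1)/(a\varepsilon)$, contradicting $j\ge j_0$. ∎

### 5.3 Proof of Theorem 2

Keep only the first $t=\lfloor(1-R)s\rfloor$ layers, which can only enlarge the code. Since $t$ takes finitely many values, we may regard it as fixed. Put $\xi=t/s$, so there are now $m=\xi n$ checks. For large $K$ we have $\xi\ge\kappa/2$ and $\xi\ge1-R-\varepsilon/4$.

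We show that whp every $d\le b$ linearly independent codewords satisfy
$$H(\tau)\ge(1-\varepsilon/4)\,\xi\,d\log q.\tag{20}$$
The original code is then $(b,\varepsilon/2)$-spread, and Lemma 6(i) finishes the proof.

**A counting event.** Let $\mathcal A$ be a finite set with an action of $\mathbb F_q^*$, and let $x:[n]\to\mathcal A$. A check *reads* the tuple $(\alpha_ix_{v_i})_{i\le s}$. Let $\mu_x'$ be the empirical law of the $m$ readings. Let $\mu_x$ be its average over permutations of the $s$ positions and multiplication by a common nonzero scalar.

Each marginal of $\mu_x$ is $\bar\tau_x$, the average of $\tau_x$ over nonzero scalars. By convexity,
$$\mathrm{TC}(\mu_x)=D(\mu_x\|\bar\tau_x^{\,s})\le D(\mu_x'\|\bar\tau_x^{\,s}).$$
In the independent model, each value of $\mu_x'$ has probability at most $\exp(-mD(\mu_x'\|\bar\tau_x^{\,s}))$. So Lemma 4 gives $\mathbb E\exp(m\,\mathrm{TC}(\mu_x))\le\mathrm{poly}(n)$. Also $\sum_xe^{-nH(\tau_x)}\le\mathrm{poly}(n)$. By Markov's inequality, whp
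$$\sum_{x\in\mathcal A^n}\exp\big(m\,\mathrm{TC}(\mu_x)-nH(\tau_x)\big)\le e^{\sqrt n}.\tag{21}$$

There are finitely many actions on a set of each size. So for some slowly growing $a_n\to\infty$, whp (21) holds for all $\mathcal A$ with $|\mathcal A|\le a_n$. Call a realization *good* if this holds together with the conclusion of Lemma 5 for $\kappa/2$.

**A limiting counterexample.** Suppose that (20) fails for a good realization at infinitely many lengths $n$. In each, choose a violating tuple $x$ with $d$ minimal. Pass to a subsequence along which $d$ is constant, $\tau_x\to\tau$ and $\mu_x\to\mu$.

Let $G=\mathbb F_q^d$, viewed as $\mathbb F_p^N$, where $p$ is the characteristic and $N\le b\log_2q$. Let $Y\sim\tau$ and $X\sim\mu$. The tuple $X$ is exchangeable and sums to zero. Each $X_i$ is distributed as $Y$ times an independent uniform nonzero scalar.

Keeping one term of (21) gives $\xi\,\mathrm{TC}(X)\le H(\tau)$. Since (20) fails along the subsequence,
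$$\mathrm{TC}(X)\le(1-\varepsilon/4)\log|G|.\tag{22}$$
We now verify the hypotheses of Proposition 13, with constants depending only on $q$ and $\kappa$.

**Admissibility.** Fix a channel $P$ from $G$ to a finite set $\mathcal B$. Let $\hat P$ be the channel that, on input $y$, outputs independent samples $u(\lambda)\sim P(\lambda y)$ for all $\lambda\in\mathbb F_q^*$. Let scalars act on its outputs by $(\alpha u)(\lambda)=u(\lambda\alpha)$. Then $\hat P$ commutes with the scalar action.

Pass the labels of $x$ independently through $\hat P$, obtaining a random labelling $u$. The Gibbs variational inequality and (21) give, for large $n$,
$$H(u)+\mathbb E\big[m\,\mathrm{TC}(\mu_u)-nH(\tau_u)\big]\le\sqrt n.\tag{23}$$

Let $\hat U$ and $\hat U_i$ be the outputs of $\hat P$ on $Y$ and $X_i$. Then $H(u)/n\to H(\hat U|Y)$. Each check has distinct coordinates, and each coordinate lies in $t$ checks. So by Chebyshev's inequality, $\tau_u$ and $\mu_u$ converge in probability to the laws of $\hat U$ and $(\hat U_1,\dots,\hat U_s)$. Dividing (23) by $n$ and taking the limit gives
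$$\xi\,\mathrm{TC}(\hat U_1,\dots,\hat U_s)\le I(\hat U;Y).$$

The variables $U_i=\hat U_i(1)$ are the outputs of $P$ on the $X_i$. By data processing, conditional independence, and concavity of mutual information in the input law,
$$\xi\,\mathrm{TC}(U_1,\dots,U_s)\le I(\hat U;Y)\le\sum_{\lambda\ne0}I(\hat U(\lambda);\lambda Y)\le(q-1)I(U_1;X_1).$$
So $X$ is $(2q/\kappa)$-admissible.

**Condition (15).** First let $V$ be an $\mathbb F_q$-subspace of codimension $e\ge1$. Conditioning on the scalar shows that $H(X_1\bmod V)\ge H(Y\bmod V)$.

- If $e<d$, minimality of $d$ gives $H(Y\bmod V)\ge(\kappa/4)\,e\log q$.
- If $e=d\ge2$, the case $e=d-1$ gives $H(Y)\ge(\kappa/8)\,d\log q$.
- If $e=d=1$, Lemma 5 bounds the nontrivial Fourier coefficients of $X_1$ by $1-\delta$ in absolute value. So $H(X_1)$ is at least a positive constant.

Thus $H(X_1\bmod V)\ge a'\log|G/V|$ for some $a'=a'(q,\kappa)\in(0,1]$.

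Now let $W$ be any $\mathbb F_p$-subspace. Then $V=\bigcap_{\lambda\ne0}\lambda W$ is an $\mathbb F_q$-subspace contained in $W$. The $q-1$ variables $X_1\bmod\lambda W$ determine $X_1\bmod V$. They have equal entropies, since the law of $X_1$ is scalar-invariant. So (15) holds with $a=a'/(q-1)$.

For $K$ large in terms of $q$ and $\kappa$, Proposition 13 applies with $\varepsilon/8$ in place of $\varepsilon$. It contradicts (22). Hence (20) holds for every good realization of sufficiently large length. ∎

## 6. Lower bounds: proof of Theorem 3

**Part (a).** Let the code have rate $R$, and choose a basis of $(1-R)n$ checks of weight at most $s$. Fix $0<\rho'<\rho$ and put $\beta'=1-q\rho'/(q-1)$. Let $E$ have independent coordinates that are zero with probability $1-\rho'$ and otherwise uniform on $\mathbb F_q^*$.

With probability $1-o(1)$ we have $\mathrm{wt}(E)\le\rho$. Each coset contains $e^{o(n)}$ such words. So the syndrome of $E$ has entropy at least $nh_q(\rho')\log q-o(n)$.

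Each syndrome symbol is at total variation distance at least $\beta'^s/2$ from uniform. By Pinsker's inequality, its entropy is at most $\log q-\beta'^{2s}/2$. Letting $n\to\infty$ and then $\rho'\to\rho$ gives
$$h_q(\rho)\log q\le(h_q(\rho)+\varepsilon)\big(\log q-\beta^{2s}/2\big).$$
Hence $\varepsilon\ge h_q(\rho)\beta^{2s}/(2\log q)$, which is the claim.

**Part (b).** Put $\alpha=\frac12+\frac1{4s}$. Let $\mathcal P$ forbid $b$ linearly independent words whose supports have a union of size at most $\alpha n$.

There are at most $2^nq^{\alpha bn}$ such tuples. A random linear code of rate $R'$ contains each with probability $q^{-(1-R')bn}$. Conversely, every linear code of dimension at least $(1-\alpha)n+b+1$ contains one. Hence
$$1-\alpha-\tfrac1b-o(1)\le R^n_{\rm RLC}(\mathcal P)\le1-\alpha+o(1).$$
We have $1-\alpha=R+\frac1{4s}<\frac12$ and $\frac1b+\varepsilon\le\frac1{5s}$. This gives the stated bounds on the threshold.

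The code $\mathrm{LDPC}(n,s,R)$ has exactly $(s+1)/2$ full layers. Choose $\lceil(1-\alpha)n/s\rceil$ checks in the first layer, and set all their coordinates to zero. Between $\alpha n-s$ and $\alpha n$ coordinates remain, and the chosen checks hold automatically. The subcode supported on the remaining coordinates has dimension at least
$$\alpha n-s-(1-R)n+\frac{(1-\alpha)n}s=\Big(\frac34-\alpha\Big)\frac ns-s.$$
This exceeds $b$ for large $n$, so the code violates $\mathcal P$. ∎
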